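\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}

\newcommand{\q}{/\!\!/}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Stationary Kaplansky classes and tree modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove Cox's conjecture that stationary Kaplansky classes of modules need not be uniformly stationary. Over each ring $R$ that is not right pure semisimple, we construct a class, closed under pure transfinite extensions, which is $\mu$-stationary Kaplansky for every infinite $\mu \geq |R|$ and $\mu$-uniformly stationary Kaplansky for none. The two notions do coincide over right pure semisimple rings, and for classes closed under direct sums and direct summands. Using trees of uncountable height, we also answer Cox's question whether the uniform property transfers to larger cardinals: it does not, even for classes closed under pure submodules and pure transfinite extensions. All results are proved in ZFC.
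\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring and $\mu \geq |R|$ an infinite cardinal. A class of modules $\K$ is \emph{$\mu$-Kaplansky} if for each $K \in \K$, the submodules $A$ of cardinality $\leq \mu$ with $A \in \K$ and $K/A \in \K$ form a cofinal subset of $[K]^{\leq \mu}$. The notion is due to Enochs and L\'opez-Ramos \cite{EL}. Every deconstructible class closed under transfinite extensions is Kaplansky, \cite{HT}. The converse fails: the flat Mittag-Leffler modules form a Kaplansky class over any ring \cite{SaT}, but a deconstructible one only over right perfect rings \cite{HT}.

These classes have lately become of interest in model theory. Mazari-Armida and Trlifaj \cite{MT} proved that deconstructible classes are stable with respect to pure embeddings. In order to extend their theorem to flat Mittag-Leffler modules and Drinfeld vector bundles, Cox \cite{C2} introduced two intermediate properties. The class $\K$ is \emph{$\mu$-stationary Kaplansky} if the submodules $A$ above form a stationary subset of $[K]^{\leq \mu}$. It is \emph{$\mu$-uniformly stationary Kaplansky} if there are stationarily many $\Sigma_1$-elementary submodels $N$ of the universe, of cardinality $\leq \mu$, such that $A = N \cap K$ works for all $K \in N \cap \K$ at once. There are similar notions with $< \kappa$ in place of $\leq \mu$. By \cite[Theorem 1.1]{C2}, if $\kappa > |R|$ is regular and uncountable and $\lambda = \lambda^{<\kappa}$, then a class closed under pure extensions is $\lambda$-stable whenever it is both $<\kappa$- and $\lambda$-uniformly stationary Kaplansky.

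Two problems are left open in \cite[\S 2.2]{C2}. First, Cox conjectures that the stationary and the uniformly stationary Kaplansky properties are not equivalent. Second, he asks whether the uniform property transfers upwards, as deconstructibility does. He notes that all $<\kappa$-uniformly stationary Kaplansky classes known to him are also $\lambda$-uniformly stationary Kaplansky for each $\lambda = \lambda^{<\kappa}$. If this held in general, one hypothesis of his stability theorem would be redundant. We solve both problems.

\medskip
Section 1 contains the positive results. The two properties are equivalent for classes closed under direct sums and direct summands (Theorem \ref{add}), and for arbitrary classes over right pure semisimple rings (Theorem \ref{pss}). In Sections 2 and 3, we prepare the classes and the modules needed for the counterexamples. The modules are versions of the tree modules, constructed for trees of countable height by Sl\'avik and Trlifaj \cite{ST} and for higher trees by \v Saroch \cite{S1}, \cite{S2}. Coding a stationary set into a module by a ladder system is a classical method, see \cite{EM} and, for flat Mittag-Leffler modules, \cite{HT}. Our use of elementary submodels follows \cite{C1} and \cite{C2}.

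In Section 4, we prove the conjecture for every ring that is not right pure semisimple, first for one cardinal at a time (Theorem \ref{one}), and then for all $\mu$ by a single class (Theorem \ref{all}). So the equivalence of the two properties characterizes the right pure semisimple rings (Corollary \ref{char}). In Section 5, we apply the tree construction twice, and show that upward transfer fails over the same rings, from every regular uncountable $\kappa > |R|$ to a proper class of cardinals $\lambda = \lambda^{<\kappa}$ (Theorem \ref{up}). If $R$ is not right perfect, for instance if $R = \mathbb Z$, all the examples can be taken to consist of flat modules.

\section*{Preliminaries}

Modules are right modules over an associative unital ring $R$, and classes of modules are closed under isomorphisms. We put $\rho = |R| + \aleph_0$. The letter $\kappa$ always denotes a regular cardinal $> \rho$, and $\mu$ a cardinal $\geq \rho$. For purity and pp-formulas, we refer to \cite{P}.

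A \emph{pure filtration} of a module $K$ is a continuous increasing chain $(K_\alpha \mid \alpha \leq \sigma)$ of pure submodules with $K_0 = 0$ and $K_\sigma = K$. A class is \emph{closed under pure transfinite extensions} if it contains each module having a pure filtration with all factors $K_{\alpha+1}/K_\alpha$ in the class. Such a class is closed under direct sums and pure extensions. If it consists of flat modules, then it is closed under all transfinite extensions, since purity is then automatic. A \emph{$\kappa$-filtration} of $K$ is a continuous increasing chain $(K_\gamma \mid \gamma < \kappa)$ of submodules of cardinality $< \kappa$ whose union is $K$.

A module $K$ is \emph{Mittag-Leffler} if the canonical map $K \otimes_R \prod_i Q_i \to \prod_i (K \otimes_R Q_i)$ is injective for each family of left modules $Q_i$. Equivalently, the pp-type of each finite tuple in $K$ is finitely generated, \cite[\S 1.3]{P}. We denote the class of all such modules by $\M$. It contains the finitely presented modules, and it is closed under pure submodules and pure transfinite extensions. Moreover, $K \in \M$ whenever each finite subset of $K$ lies in a pure submodule belonging to $\M$ (see \cite[II.2.1]{RG} or \cite[Chapter 3]{GT}).

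The ring $R$ is \emph{right pure semisimple} if all pure embeddings split. Then every module is a direct sum of finitely presented modules with local endomorphism rings, \cite[\S 4.5]{P}. By \cite{AF}, $R$ is right pure semisimple if and only if all modules are Mittag-Leffler. We will use the following well-known consequence.

\begin{lemma}\label{bass} If $R$ is not right pure semisimple, then there is a direct system $Z_0 \to Z_1 \to \cdots$ of finitely presented modules whose direct limit $B$ is not Mittag-Leffler. If $R$ is not right perfect, one can take $Z_i = R$ for all $i < \omega$.
\end{lemma}
\begin{proof} A pp-type that is not finitely generated contains a strictly decreasing sequence of pp-formulas. Their free realizations form a direct system, and the distinguished tuple in its limit has a pp-type that is not finitely generated. For the second claim, take the flat non-projective direct limit of copies of $R$ from \cite{Ba}, and recall that countably generated flat Mittag-Leffler modules are projective, \cite{RG}.
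\end{proof}

Here are the definitions from \cite[\S 2]{C2} in full. Stationarity in $[K]^{<\kappa}$ is meant in the sense of Jech \cite{J}, and $N \prec_1 V$ says that $(N,\in)$ is a $\Sigma_1$-elementary substructure of the universe.

\begin{definition} Let $\K$ be a class of modules. For $K \in \K$, a submodule $A \subseteq K$ is \emph{good} if $A \in \K$ and $K/A \in \K$.

The class $\K$ is \emph{$<\kappa$-Kaplansky} (\emph{$<\kappa$-stationary Kaplansky}) if for each $K \in \K$, the good submodules of cardinality $< \kappa$ form a cofinal (stationary) subset of $[K]^{<\kappa}$.

It is \emph{$<\kappa$-uniformly stationary Kaplansky} if each set $P$ of cardinality $< \kappa$ is a subset of some $N \prec_1 V$ such that $|N| < \kappa$, $N \cap \kappa$ is an ordinal, and $N \cap K$ is a good submodule of $K$ for all $K \in N \cap \K$.

The prefix `$\mu$-' stands for `$<\mu^+$-'.
\end{definition}

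By a \emph{$\kappa$-model} we mean an elementary submodel $N$ of $(H_\chi,\in)$, for a regular $\chi > \kappa$, such that $R, \kappa \in N$, $|N| < \kappa$, and $N \cap \kappa$ is an ordinal. Then $N \prec_1 V$, and each element of $N$ of cardinality $< \kappa$ is a subset of $N$. If $K \in N$ is a module, then $N \cap K$ is a pure submodule of $K$, and we write
$$K \q N = K/(N \cap K).$$

A statement holds for \emph{almost all} $\kappa$-models if for each sufficiently large regular $\chi$ there is an $x \in H_\chi$ such that it holds for all $\kappa$-models $N \prec H_\chi$ with $x \in N$. It holds for \emph{stationarily many} $\kappa$-models if for each sufficiently large regular $\chi$ and each $x \in H_\chi$, it holds for some $\kappa$-model $N \prec H_\chi$ with $x \in N$. It is standard that a set $S \subseteq [Y]^{<\kappa}$ is stationary, iff $N \cap Y \in S$ for stationarily many $\kappa$-models $N$. Likewise, $S \subseteq \kappa$ is stationary, iff $N \cap \kappa \in S$ for stationarily many $N$ (see \cite{J} and \cite[\S 2.1]{C2}).

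\begin{lemma}\label{trace} Let $N$ be a $\kappa$-model and $K \in N$ a module.
\begin{enumerate}
\item If $A \in N$ is a pure submodule of $K$, then the induced sequence
$$0 \to A \q N \to K \q N \to (K/A) \q N \to 0$$
is pure exact. If moreover $|A| < \kappa$, then $(K/A) \q N \cong K \q N$.
\item If $(K_\alpha \mid \alpha \leq \sigma) \in N$ is a pure filtration of $K$, then $K \q N$ has a pure filtration whose $\alpha$th factor is $(K_{\alpha+1}/K_\alpha) \q N$ for $\alpha \in N$, and $K_{\alpha+1}/K_\alpha$ for $\alpha \notin N$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) By elementarity, $N \cap K$ maps onto $N \cap (K/A)$, with kernel $N \cap A$. So the sequence is exact. The composition of the pure epimorphisms $K \to K/A \to (K/A) \q N$ factorizes through $K \q N$, so the sequence is pure. If $|A| < \kappa$, then $A \subseteq N$ and $A \q N = 0$.

(2) Let $A = N \cap K$, and consider the continuous chain $((K_\alpha + A)/A \mid \alpha \leq \sigma)$. Its $\alpha$th factor is isomorphic to $K_{\alpha+1}/(K_\alpha + (N \cap K_{\alpha+1}))$. For $\alpha \in N$, this is $(K_{\alpha+1}/K_\alpha) \q N$, and $K_\alpha + A$ is pure in $K$ by (1).

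Assume $\alpha \notin N$. Then $\alpha < \sigma$; let $\beta$ be the least ordinal in $N$ above $\alpha$. For each $0 \neq x \in N \cap K_\beta$, the ordinal $\delta$ with $x \in K_{\delta+1} \setminus K_\delta$ belongs to $N \cap \beta$, so $\delta < \alpha$. Thus $N \cap K_\beta \subseteq K_\alpha$. It follows that the $\alpha$th factor is $K_{\alpha+1}/K_\alpha$, and that $(K_\beta + A)/(K_\alpha + A) \cong K_\beta/K_\alpha$. The resulting epimorphism $K_\beta + A \to K_\beta/K_\alpha$ is pure, because its restriction to $K_\beta$ is a pure epimorphism. So $K_\alpha + A$ is pure in $K_\beta + A$, which in turn is pure in $K$.
\end{proof}

The next lemma is our only tool for refuting the uniform property.

\begin{lemma}\label{filt} \begin{enumerate}
\item Let $N \prec_1 V$ be such that $\gamma = N \cap \kappa$ is an ordinal $< \kappa$. If $\kappa$, $K$ and a $\kappa$-filtration $(K_\alpha \mid \alpha < \kappa)$ of $K$ are elements of $N$, then $N \cap K = K_\gamma$.
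\item Let $\K$ be $<\kappa$-uniformly stationary Kaplansky and $|I| < \kappa$. For $i \in I$, let $K^i \in \K$ have a $\kappa$-filtration $(K^i_\gamma \mid \gamma < \kappa)$. Then the set of all $\gamma < \kappa$ such that $K^i/K^i_\gamma \in \K$ for each $i \in I$ is stationary in $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Clearly $\gamma$ is a limit ordinal. If $\alpha < \gamma$, then $N$ contains a surjection of an ordinal $< \gamma$ onto $K_\alpha$, so $K_\alpha \subseteq N$. If $x \in N \cap K$, then $x \in K_\alpha$ for some $\alpha \in N \cap \kappa$.

(2) Let $C$ be a club in $\kappa$. Take $N$ as in the definition of the uniform property, containing $\kappa$, $C$, all the $K^i$, and their filtrations. Then $C \cap N$ is unbounded in $\gamma = N \cap \kappa$, so $\gamma \in C$. By (1), $K^i/K^i_\gamma \in \K$ for each $i \in I$.
\end{proof}

\section{Uniformity for additively closed classes}

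For the classes usually considered in approximation theory, uniformity comes for free. The reason is that a good submodule of one large direct sum yields good submodules of many modules at once.

\begin{theorem}\label{add} Let $\K$ be a class of modules closed under direct sums and direct summands. If $\K$ is $<\kappa$-stationary Kaplansky, then it is $<\kappa$-uniformly stationary Kaplansky.
\end{theorem}
\begin{proof} Let $P$ be a set of cardinality $< \kappa$. Take a regular $\chi > \kappa$ such that $P$ and $R$ belong to $H = H_\chi$. Let $I = \K \cap H$ and $E = \bigoplus_{K \in I} K \in \K$. By assumption, there is a $\kappa$-model $M$ (an elementary submodel of some larger $H_{\chi^\prime}$) such that $P, H, I, E \in M$ and $M \cap E$ is a good submodule of $E$. We have
$$M \cap E = \bigoplus_{K \in I \cap M} (M \cap K), \qquad E \q M \cong \bigoplus_{K \in I \cap M} K \q M \ \oplus \bigoplus_{K \in I \setminus M} K .$$
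Since $\K$ is closed under direct summands, $M \cap K$ is good in $K$ for each $K \in I \cap M$.

Let $N = M \cap H$. As $H \in M$, we have $N \prec H \prec_1 V$. Moreover, $P \subseteq N$ and $N \cap \kappa = M \cap \kappa$. If $K \in N \cap \K$, then $K \in I \cap M$, and $N \cap K = M \cap K$ because $H$ is transitive. So $N$ is as required.
\end{proof}

Over right pure semisimple rings, no closure properties are needed:

\begin{theorem}\label{pss} Let $R$ be right pure semisimple. Then each $\mu$-stationary Kaplansky class $\K$ is $\mu$-uniformly stationary Kaplansky.
\end{theorem}
\begin{proof} Let $(P_i \mid i \in I)$ be a representative family of the indecomposable finitely presented modules, so $|I| \leq \rho$. Each module $K$ is isomorphic to $\bigoplus_{i \in I} P_i^{(m_i)}$, where the cardinals $m_i$ are unique by the Krull--Remak--Schmidt--Azumaya Theorem.

Let $N$ be a $\mu^+$-model having the family $(P_i \mid i \in I)$ as an element. Then $I \subseteq N$ and $\mu \subseteq N$. If $K \in N$, then $N$ contains an isomorphism as above, whence
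$$N \cap K \cong \bigoplus_{i \in I} P_i^{(\min(m_i,\mu))}, \qquad K \q N \cong \bigoplus_{m_i > \mu} P_i^{(m_i)}.$$
The right-hand sides do not depend on $N$. If $K \in \K$, then they belong to $\K$, because $N \cap K$ is good for at least one such $N$. So every $\mu^+$-model containing the family satisfies the condition in the definition of the uniform property.
\end{proof}

\section{Mittag-Leffler quotients}

The following classes are defined in the spirit of the $\Gamma$-invariant of \cite{EM}, but with no bound on the cardinality of their members.

\begin{definition} Let $T \subseteq \kappa$. We denote by $\M[\kappa,T]$ the class of all $K \in \M$ such that for almost all $\kappa$-models $N$, either $N \cap \kappa \in T$ or $K \q N \in \M$. We write $\M[\kappa]$ for $\M[\kappa,\emptyset]$.
\end{definition}

\begin{lemma}\label{closure} The class $\M[\kappa,T]$ contains all Mittag-Leffler modules of cardinality $< \kappa$, and it is closed under pure submodules and pure transfinite extensions. If $A$ is a pure submodule of $K \in \M[\kappa,T]$ such that $|A| < \kappa$ and $K/A \in \M$, then $K/A \in \M[\kappa,T]$.
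\end{lemma}
\begin{proof} If $|K| < \kappa$, then $K \q N = 0$ whenever $K \in N$. The closure under pure submodules, and the final claim, follow from Lemma \ref{trace}(1).

Let $(K_\alpha \mid \alpha \leq \sigma)$ be a pure filtration of $K$ with factors in $\M[\kappa,T]$. Then $K \in \M$. Let $\chi$ be a sufficiently large regular cardinal, and for each $\alpha < \sigma$, let $x_\alpha \in H_\chi$ be a parameter showing that $K_{\alpha+1}/K_\alpha \in \M[\kappa,T]$. Consider a $\kappa$-model $N \prec H_\chi$ with $N \cap \kappa \notin T$ that contains the filtration and the sequence $(x_\alpha \mid \alpha < \sigma)$. If $\alpha \in N \cap \sigma$, then $x_\alpha \in N$, so $(K_{\alpha+1}/K_\alpha) \q N \in \M$. By Lemma \ref{trace}(2), $K \q N$ has a pure filtration with factors in $\M$, so $K \q N \in \M$.
\end{proof}

\begin{theorem}\label{MkT} If $\kappa \setminus T$ is stationary in $\kappa$, then $\M[\kappa,T]$ is a $<\kappa$-uniformly stationary Kaplansky class.
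\end{theorem}
\begin{proof} Let $K \in \M[\kappa,T]$. Then $K \q N \in \M$ for stationarily many $\kappa$-models $N$. For each of them, $N \cap K$ is a good submodule by Lemma \ref{closure}. So the class is $<\kappa$-stationary Kaplansky, and Theorem \ref{add} gives the claim.
\end{proof}

\section{Trees and ladders}

The tree modules of \cite{ST} and \cite{S2} are submodules of direct products. Since we need to compute their quotients, we will define our version by generators and relations.

\begin{definition}\label{tree} Let $\theta$ be an infinite regular cardinal, $X$ a module, and $(U_j \mid j < \theta)$ an increasing chain of direct summands of $X$. For $d \leq \theta$, let $U_{<d} = \sum_{j<d} U_j$, and let $U = U_{<\theta}$.

Let $\Lambda$ be a set of functions with domain $\theta$, called \emph{branches}. For distinct $\eta, \zeta \in \Lambda$, let $\Delta(\eta,\zeta)$ be the least $j$ such that $\eta(j) \neq \zeta(j)$. For $x \in X$, denote by $x_\eta$ the copy of $x$ in the $\eta$th component of $X^{(\Lambda)}$. The \emph{tree module} $L(\Lambda)$ \emph{over} $X$ is the quotient of $X^{(\Lambda)}$ by the relations
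$$u_\eta = u_\zeta \qquad (\eta \neq \zeta \in \Lambda, \ u \in U_{\Delta(\eta,\zeta)}).$$
The image of $U^{(\Lambda)}$ in $L(\Lambda)$ is denoted by $D(\Lambda)$.

For $\Lambda_0 \subseteq \Lambda$, a branch $\eta \in \Lambda \setminus \Lambda_0$ is a \emph{limit branch} of $\Lambda_0$ if for each $j < \theta$ there is a $\zeta \in \Lambda_0$ with $\eta \restriction j = \zeta \restriction j$.
\end{definition}

All the relations lie in $U^{(\Lambda)}$, so
\begin{equation}\label{top}
L(\Lambda)/D(\Lambda) \cong (X/U)^{(\Lambda)}.
\end{equation}
Notice also that for $u \in U_j$, the image of $u_\eta$ in $L(\Lambda)$ depends only on $u$ and $\eta \restriction j$.

\begin{lemma}\label{treelem} Let $\Lambda_0 \subseteq \Lambda$.
\begin{enumerate}
\item The canonical map $L(\Lambda_0) \to L(\Lambda)$ is a pure embedding.
\item If $X$ is Mittag-Leffler, or flat, then so is $L(\Lambda)$.
\item If $\Lambda_0$ has a limit branch, then $X/U$ is isomorphic to a direct summand of $L(\Lambda)/L(\Lambda_0)$.
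\item If $\Lambda_0$ has no limit branch, and $X/U_{<d} \in \M$ for all $d < \theta$, then $L(\Lambda)/L(\Lambda_0) \in \M$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $F$ be a non-empty finite subset of $\Lambda$ and $\eta \in \Lambda \setminus F$. Choose $\zeta \in F$ so that $j = \Delta(\eta,\zeta)$ is maximal. For any other $\xi \in F$, we have $\Delta(\eta,\xi) \leq j$ and $\Delta(\eta,\xi) \leq \Delta(\zeta,\xi)$, so the relations for the pair $\eta,\xi$ follow from those for $\eta,\zeta$ and for $\zeta,\xi$. Hence $L(F) \to L(F \cup \{\eta\})$ is a pushout of the split embedding $U_j \hookrightarrow X$, so it is a split embedding with cokernel $X/U_j$. By induction, for finite sets $F \subseteq F^\prime$, the map $L(F) \to L(F^\prime)$ is a split embedding, and $L(F)$ is a direct sum of direct summands of $X$.

The map in (1) is the direct limit of the split embeddings $L(\Lambda_0 \cap F) \to L(F)$, where $F$ runs over the finite subsets of $\Lambda$. So it is a pure embedding. In particular, $L(\Lambda)$ is the directed union of its pure submodules $L(F)$, and (2) follows.

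Let $T_0 = \{ \zeta \restriction j \mid \zeta \in \Lambda_0, \, j < \theta \}$. The module $L(\Lambda)/L(\Lambda_0)$ is the quotient of $X^{(\Lambda \setminus \Lambda_0)}$ by the relations
\begin{itemize}
\item[(a)] $u_\eta = 0$, whenever $u \in U_j$ and $\eta \restriction j \in T_0$;
\item[(b)] $u_\eta = u_\zeta$, whenever $\eta \neq \zeta$ and $u \in U_{\Delta(\eta,\zeta)}$.
\end{itemize}
Let $\Lambda_\infty$ be the set of all limit branches of $\Lambda_0$. Each of the remaining $\eta \in \Lambda \setminus \Lambda_0$ has a shortest initial segment $\tau \notin T_0$, of length $d(\tau) < \theta$. Let $\Lambda_\tau$ be the set of all branches yielding the same $\tau$. If $\eta \neq \zeta$ do not lie in a common $\Lambda_\tau$, then their longest common initial segment belongs to $T_0$, so for this pair, (b) follows from (a). Therefore
$$L(\Lambda)/L(\Lambda_0) \cong (X/U)^{(\Lambda_\infty)} \oplus \bigoplus_\tau L_\tau .$$
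Here $L_\tau$ is the tree module with the set of branches $\Lambda_\tau$ over $X/V$, where $V = U_{<d(\tau)}$, formed with respect to the chain of direct summands $((U_j + V)/V \mid j < \theta)$. This proves (3), and (4) follows by applying (2) to each $L_\tau$.
\end{proof}

\begin{example}\label{system} Let $(Z_i \mid i < \theta)$ be a direct system of modules. Put $X = \bigoplus_{i<\theta} Z_i$, and let $U_j$ be the kernel of the map $\bigoplus_{i \leq j} Z_i \to Z_j$ given by the system. Then the $U_j$ form an increasing chain, and $X = U_j \oplus \bigoplus_{i \geq j} Z_i$. For each limit ordinal $d \leq \theta$,
$$X/U_{<d} \cong \varinjlim_{i<d} Z_i \ \oplus \bigoplus_{d \leq i < \theta} Z_i .$$
In particular, $X/U \cong \varinjlim_{i < \theta} Z_i$.
\end{example}

\emph{From now on, unless stated otherwise, $R$ is not right pure semisimple.} We fix a direct system with the limit $B \notin \M$ as in Lemma \ref{bass}, consisting of copies of $R$ if $R$ is not right perfect. Note that $|B| \leq \rho$.

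\begin{definition} Let $E^\kappa_\omega$ be the set of all ordinals $< \kappa$ of cofinality $\omega$. For each $\delta \in E^\kappa_\omega$, fix a \emph{ladder}, that is, a strictly increasing map $\eta_\delta : \omega \to \delta$ with supremum $\delta$.

For a stationary set $S \subseteq E^\kappa_\omega$, we define $L_S = L(\{ \eta_\delta \mid \delta \in S \})$, where $\theta = \omega$, and $X$ and the $U_j$ come from our fixed direct system as in Example \ref{system}. For $\gamma < \kappa$, we let $L_{S,\gamma} = L(\{ \eta_\delta \mid \delta \in S \cap \gamma \})$.
\end{definition}

\begin{lemma}\label{ladder} $L_S$ is a Mittag-Leffler module of cardinality $\kappa$, and it is flat if $R$ is not right perfect. The modules $L_{S,\gamma}$ form a $\kappa$-filtration of $L_S$ by pure submodules. Moreover,
\begin{enumerate}
\item $L_S/L_{S,\gamma}$ is a non-zero Mittag-Leffler module for each $\gamma \in \kappa \setminus S$;
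\item there is a club $C_S$ in $\kappa$ such that $B$ is isomorphic to a direct summand of $L_S/L_{S,\gamma}$ for each $\gamma \in S \cap C_S$.
\end{enumerate}
\end{lemma}
\begin{proof} Since $|X| \leq \rho$, the initial claims follow from (\ref{top}) and Lemma \ref{treelem}(1),(2). Let $\Lambda_\gamma = \{ \eta_\delta \mid \delta \in S \cap \gamma \}$. If $\delta > \gamma$, then $\eta_\delta$ takes a value $\geq \gamma$, so it is not a limit branch of $\Lambda_\gamma$. Thus (1) holds by Lemma \ref{treelem}(4).

Let $C_S$ consist of the limit ordinals $\gamma < \kappa$ with the following property: if a finite sequence of ordinals $< \gamma$ is an initial segment of $\eta_\delta$ for some $\delta \in S$, then it is so for some $\delta \in S \cap \gamma$. This set is a club. For $\gamma \in S \cap C_S$, the ladder $\eta_\gamma$ is a limit branch of $\Lambda_\gamma$, and Lemma \ref{treelem}(3) gives (2).
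\end{proof}

\section{The non-uniformity of stationary Kaplansky classes}

By Solovay's theorem, $E^\kappa_\omega$ splits into infinitely many disjoint stationary sets. We will produce classes in which a module built from $L_S$ has a good submodule at stage $\gamma$ only if $\gamma \in S$. Two disjoint choices of $S$ will then rule out uniformity. In view of Lemma \ref{ladder}, this is achieved by \emph{excluding} the non-zero Mittag-Leffler modules from the class.

\begin{theorem}\label{one} Let $\K$ consist of the zero module and of all $K \notin \M$ such that either $|K| < \kappa$, or $K \q N \notin \M$ for stationarily many $\kappa$-models $N$. Then $\K$ is closed under pure transfinite extensions and $<\kappa$-stationary Kaplansky, but not $<\kappa$-uniformly stationary Kaplansky.
\end{theorem}
\begin{proof} Let $K \neq 0$ have a pure filtration $(K_\alpha \mid \alpha \leq \sigma)$ with factors in $\K$; we may assume that all factors are non-zero. Then $K \notin \M$, since $K_1 \notin \M$. Suppose $|K| \geq \kappa$, and let $\alpha$ be least such that $|K_\alpha| \geq \kappa$. If $\alpha = \beta + 1$, then $|K_\alpha/K_\beta| \geq \kappa$, and $K_\alpha \q N \cong (K_\alpha/K_\beta) \q N$ for almost all $N$. If $\alpha$ is a limit ordinal, then $\alpha = \kappa$, because the chain is strictly increasing and $\kappa$ is regular. In that case, for almost all $N$, the module $K_\alpha \q N = K_\alpha/K_\gamma$ has the pure submodule $K_{\gamma+1}/K_\gamma \notin \M$, where $\gamma = N \cap \kappa$. In either case, $K_\alpha \q N \notin \M$ for stationarily many $N$. By Lemma \ref{trace}(1), the same is true of $K \q N$, so $K \in \K$.

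Next, let $K \in \K$. If $|K| < \kappa$, then $N \cap K = K$ is good for almost all $N$. Otherwise, fix a finite tuple in $K$ whose pp-type is not finitely generated. Stationarily many $N$ contain this tuple and satisfy $K \q N \notin \M$. For such $N$, the pure submodule $A = N \cap K$ is not Mittag-Leffler, so $A \in \K$. Also $K/A \in \K$, because $(K/A) \q N^\prime \cong K \q N^\prime$ for almost all $\kappa$-models $N^\prime$. So $\K$ is $<\kappa$-stationary Kaplansky.

Finally, let $S \subseteq E^\kappa_\omega$ be stationary. The module $L_S \oplus B$ has the $\kappa$-filtration $(L_{S,\gamma} \oplus B \mid \gamma < \kappa)$, and it belongs to $\K$ by Lemmas \ref{filt}(1) and \ref{ladder}(2). By Lemma \ref{ladder}(1), its quotient by $L_{S,\gamma} \oplus B$ is not in $\K$ for any $\gamma \notin S$. Taking two disjoint sets $S$, we see that the conclusion of Lemma \ref{filt}(2) fails for $\K$.
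\end{proof}

The class in Theorem \ref{one} depends on $\kappa$, and it might have the uniform property in another cardinal. To deal with all $\mu$ at once, we iterate its definition. We put $\| K \| = |K| + \rho$.

\begin{definition} We define a class $\G$ by recursion on $\| K \|$. A module $W$ is a \emph{$\mu$-witness} if $|W| = \mu^+$ and, for stationarily many $\mu^+$-models $N$, the module $W \q N$ has a pure submodule $E \in \G$ with $\| E \| = \mu$.

A module $K$ belongs to $\G$ if $K \notin \M$ and, for each $\mu$ with $\rho \leq \mu < \| K \|$, some pure submodule of $K$ is a $\mu$-witness.
\end{definition}

For example, $B \in \G$. Lemma \ref{trace}(1) yields two rules:
\begin{itemize}
\item[(W1)] A module of cardinality $\mu^+$ having a $\mu$-witness as a pure submodule is a $\mu$-witness.
\item[(W2)] If $A$ is a pure submodule of $W$ and $|A| \leq \mu$, then $W$ is a $\mu$-witness, iff $W/A$ is.
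\end{itemize}

\begin{lemma}\label{Gclosed} The class $\G \cup \{ 0 \}$ is closed under pure transfinite extensions.
\end{lemma}
\begin{proof} Let $K \neq 0$ have a pure filtration $(K_\alpha \mid \alpha \leq \sigma)$ with factors in $\G$. We prove that $K \in \G$ by induction on $\| K \|$. Clearly $K \notin \M$. Let $\rho \leq \mu < \| K \|$, and let $\alpha$ be least such that $|K_\alpha| > \mu$.

If $\alpha = \beta + 1$, then $|K_\alpha/K_\beta| > \mu$, so $K_\alpha/K_\beta$ has a pure submodule that is a $\mu$-witness. Its preimage in $K_\alpha$ is pure in $K$, and it is a $\mu$-witness by (W2).

If $\alpha$ is a limit ordinal, then $\alpha = \mu^+$, and $(K_\gamma \mid \gamma < \mu^+)$ is a $\mu^+$-filtration of $K_\alpha$. For almost all $\mu^+$-models $N$, we have $K_\alpha \q N = K_\alpha/K_\gamma$, where $\gamma = N \cap \mu^+$. The pure submodule $K_{\gamma + \mu}/K_\gamma$ of this module has cardinality $\mu$, and it belongs to $\G$ by the inductive hypothesis. So $K_\alpha$ is a $\mu$-witness.
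\end{proof}

We come to the strong form of Cox's conjecture.

\begin{theorem}\label{all} The class $\K = \G \cup \{ 0 \}$ is $\mu$-stationary Kaplansky for every $\mu \geq \rho$, and it is $\mu$-uniformly stationary Kaplansky for no $\mu \geq \rho$.
\end{theorem}
\begin{proof} Fix $\mu \geq \rho$ and $K \in \K$. If $|K| \leq \mu$, then $N \cap K = K$ is good for almost all $\mu^+$-models $N$. Assume $|K| > \mu$. For each cardinal $\nu$ with $\rho \leq \nu < |K|$, choose a pure submodule $W_\nu$ of $K$ that is a $\nu$-witness. There are stationarily many $\mu^+$-models $N$ such that
\begin{itemize}
\item $N$ contains $K$, the sequence $(W_\nu \mid \rho \leq \nu \leq \mu)$, and a finite tuple from $K$ whose pp-type is not finitely generated;
\item $W_\mu \q N$ has a pure submodule $E \in \G$ with $\| E \| = \mu$.
\end{itemize}
We claim that for each of them, $A = N \cap K$ is a good submodule of $K$.

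First, $A \notin \M$ and $\| A \| \leq \mu$. If $\rho \leq \nu < \mu$, then $\nu \in N$, so $W_\nu \in N$. As $|W_\nu| \leq \mu$, it follows that $W_\nu \subseteq A$. Hence $A \in \G$.

By Lemma \ref{trace}(1), $E$ embeds purely into $K/A$. So $K/A \notin \M$, and $K/A$ contains a pure $\nu$-witness whenever $\rho \leq \nu < \mu$. If $\mu \leq \nu < |K|$, take a pure submodule $W$ of $K$ of cardinality $\nu^+$ that contains $W_\nu + A$. By (W1) and (W2), the pure submodule $W/A$ of $K/A$ is a $\nu$-witness. Thus $K/A \in \G$, and $\K$ is $\mu$-stationary Kaplansky.

For the second claim, let $\kappa = \mu^+$ and let $S \subseteq E^\kappa_\omega$ be stationary. The module $K^S = (L_S \oplus B)^{(\mu)}$ has cardinality $\mu^+$, and it has the $\kappa$-filtration given by $K^S_\gamma = (L_{S,\gamma} \oplus B)^{(\mu)}$. We have
$$K^S/K^S_\gamma \cong (L_S/L_{S,\gamma})^{(\mu)}.$$
By Lemma \ref{Gclosed}, $B^{(\mu)} \in \G$. Since $B^{(\mu)}$ is a direct summand of $K^S$, the latter is not Mittag-Leffler, and it contains a pure $\nu$-witness whenever $\rho \leq \nu < \mu$. For $\gamma \in S \cap C_S$, the module $B^{(\mu)}$ is also a direct summand of $K^S/K^S_\gamma$. So $K^S$ is itself a $\mu$-witness by Lemma \ref{filt}(1), and we conclude that $K^S \in \G$.

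On the other hand, for $\gamma \notin S$, the module $K^S/K^S_\gamma$ is non-zero and Mittag-Leffler, so it is not in $\K$. Applying Lemma \ref{filt}(2) to $K^S$ and $K^{S^\prime}$ with $S \cap S^\prime = \emptyset$, we see that $\K$ is not $\mu$-uniformly stationary Kaplansky.
\end{proof}

Together with Theorem \ref{pss} and Lemma \ref{Gclosed}, this gives

\begin{corollary}\label{char} The following are equivalent for an arbitrary ring $R$:
\begin{enumerate}
\item $R$ is right pure semisimple.
\item For each $\mu \geq \rho$, all $\mu$-stationary Kaplansky classes are $\mu$-uniformly stationary Kaplansky.
\item For some $\mu \geq \rho$, all $\mu$-stationary Kaplansky classes closed under pure transfinite extensions are $\mu$-uniformly stationary Kaplansky.
\end{enumerate}
\end{corollary}

The examples above are closed under direct sums, so the closure under direct summands cannot be omitted from Theorem \ref{add}. Neither can the closure under direct sums:

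\begin{theorem}\label{summand} Assume that $R$ is countable. Then there is a class $\K \subseteq \M$, containing all pure-projective modules and closed under pure submodules and pure extensions, which is $\aleph_0$-stationary Kaplansky, but not $\aleph_0$-uniformly stationary Kaplansky.
\end{theorem}
\begin{proof} Partition the set of all countable limit ordinals into stationary sets $S_n$ ($n < \omega$). Let $T_n = S_0 \cup \dots \cup S_n$ and $\K = \bigcup_{n<\omega} \M[\aleph_1,T_n]$. The union is increasing, so the closure properties follow from Lemma \ref{closure}, and the stationary Kaplansky property from Theorem \ref{MkT}.

By Lemmas \ref{filt}(1) and \ref{ladder}(1), $L_{S_n} \in \M[\aleph_1,T_n] \subseteq \K$ for each $n < \omega$. If $\K$ had the uniform property, Lemma \ref{filt}(2) would give an ordinal $\gamma \in \bigcap_{n < \omega} C_{S_n}$ such that $L_{S_n}/L_{S_n,\gamma} \in \M$ for all $n < \omega$. But $\gamma \in S_n$ for some $n$, contradicting Lemma \ref{ladder}(2).
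\end{proof}

\begin{remark}\label{flat} Let $R$ be non-right perfect. Then Theorems \ref{one} and \ref{all} remain true when $\K$ is intersected with the class of all flat modules. Indeed, if $K$ is flat, then so are $N \cap K$ and $K \q N$, and the modules used to refute uniformity are flat. The resulting classes are closed under all transfinite extensions. In the same way, Theorem \ref{summand} yields a resolving class of flat Mittag-Leffler modules.
\end{remark}

\section{Kaplansky classes and upward transfer}

We finish with Cox's second problem. The ladder module on the whole of $E^\kappa_\omega$ does not belong to $\M[\kappa]$, although it is a union of a chain of length $\kappa$ of modules that do. So it can be placed on the branches of a tree of height $\kappa$, just as $B$ was placed on the ladders. A model of cardinality $< \kappa$ is too small to contain all the nodes of a branch, whereas a set of cardinality $\lambda$ can contain all the nodes of the tree.

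\begin{theorem}\label{up} The class $\M[\kappa]$ is closed under pure submodules and pure transfinite extensions, and it is $<\kappa$-uniformly stationary Kaplansky. However, it is not $\lambda$-Kaplansky for any cardinal $\lambda$ such that $\lambda^{<\kappa} = \lambda < \lambda^\kappa$.

If $R$ is not right perfect, the same holds for the class of all flat modules in $\M[\kappa]$.
\end{theorem}
\begin{proof} The first sentence is contained in Lemma \ref{closure} and Theorem \ref{MkT}.

Let $S = E^\kappa_\omega$, $Z = L_S$, and $Z_i = L_{S,i}$ for $i < \kappa$. By Lemmas \ref{filt}(1) and \ref{ladder}(2), $Z \q N \notin \M$ for stationarily many $\kappa$-models $N$. So $Z \notin \M[\kappa]$.

Apply Example \ref{system} with $\theta = \kappa$ to the chain $(Z_i \mid i < \kappa)$. Then $X/U \cong Z$, and $|U_j| < \kappa$ for all $j < \kappa$. Since the chain is continuous, each of the modules $X/U_{<d}$ ($d < \kappa$) is a direct sum of copies of the $Z_i$, so it is Mittag-Leffler. Let $\Lambda$ be the set of all functions from $\kappa$ to $\lambda$, and let $L = L(\Lambda)$ be the tree module over $X$.

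We claim that $L \in \M[\kappa]$. By Lemma \ref{treelem}(2), $L \in \M$. Let $N$ be a $\kappa$-model containing all the data above. Put $\gamma = N \cap \kappa$ and $\Lambda_0 = N \cap \Lambda$. There is a pure exact sequence
$$0 \to L(\Lambda_0)/(N \cap L) \to L \q N \to L/L(\Lambda_0) \to 0 .$$
Indeed, $N \cap L$ is the image of $N \cap X^{(\Lambda)} = (N \cap X)^{(\Lambda_0)}$, so it is contained in the pure submodule $L(\Lambda_0)$ of $L$.

For distinct $\eta, \zeta \in \Lambda_0$, the module $U_{\Delta(\eta,\zeta)}$ is an element of $N$ of cardinality $< \kappa$, so it is contained in $N \cap X$. Thus all the relations defining $L(\Lambda_0)$ lie in $(N \cap X)^{(\Lambda_0)}$. As $N \cap X = \bigoplus_{i < \gamma} Z_i$, the left-hand term is isomorphic to $(\bigoplus_{i \geq \gamma} Z_i)^{(\Lambda_0)} \in \M$.

Since $|\Lambda_0| < \kappa$ and $\kappa$ is regular, for each $\eta \in \Lambda \setminus \Lambda_0$ the ordinals $\Delta(\eta,\zeta)$ ($\zeta \in \Lambda_0$) are bounded in $\kappa$. So $\Lambda_0$ has no limit branch, and the right-hand term is Mittag-Leffler by Lemma \ref{treelem}(4). Hence $L \q N \in \M$, and the claim is proved.

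The submodule $D = D(\Lambda)$ is the sum of homomorphic images of the modules $U_j$, one for each function $j \to \lambda$ with $j < \kappa$. As $\kappa \leq \lambda^{<\kappa} = \lambda$, we get $|D| \leq \lambda$. Let $A$ be any submodule of $L$ such that $D \subseteq A$ and $|A| \leq \lambda$. By (\ref{top}), $L/D \cong Z^{(\Lambda)}$, where $|\Lambda| = \lambda^\kappa > \lambda$. So there is an $\eta \in \Lambda$ such that all elements of $A/D$ have zero $\eta$th component. Then $Z$ is isomorphic to a direct summand of $L/A$, whence $L/A \notin \M[\kappa]$. Thus $D$ lies in no good submodule of $L$ of cardinality $\leq \lambda$.

If $R$ is not right perfect, then $L$ is flat by Lemmas \ref{ladder} and \ref{treelem}(2). The flat modules in $\M[\kappa]$ inherit the closure properties, and the stationary Kaplansky property as in Remark \ref{flat}. Uniformity follows by Theorem \ref{add}.
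\end{proof}

Every strong limit cardinal $\lambda$ of cofinality $\kappa$ satisfies $\lambda^{<\kappa} = \lambda < \lambda^\kappa$, so the transfer fails at a proper class of cardinals. For suitable $\kappa$, it can be made to fail at any prescribed $\lambda = \lambda^{<\kappa}$. For this, we need a version of the argument showing that flat Mittag-Leffler modules form a Kaplansky class, cf.\ \cite{SaT} and \cite{C2}.

\begin{lemma}\label{closedN} Let $N$ be a $\kappa$-model closed under sequences of length $\rho$, and let $K \in N \cap \M$. Then $K \q N \in \M$.
\end{lemma}
\begin{proof} Let $A = N \cap K$, let $x$ be a finite tuple in $K$, and let $\Phi$ be the pp-type of its image in $K/A$. Then $|\Phi| \leq \rho$. Since $A$ is pure, for each $\varphi \in \Phi$ there is a tuple $a_\varphi$ in $A$ such that $\varphi(x - a_\varphi)$ holds in $K$. The family $(a_\varphi \mid \varphi \in \Phi)$ is an element of $N$. By elementarity, there is a tuple $a$ in $A$ such that $\varphi(a - a_\varphi)$ holds in $K$ for all $\varphi \in \Phi$. So $x - a$ satisfies all $\varphi \in \Phi$. Conversely, each pp-formula satisfied by $x - a$ holds for its image in $K/A$. Thus $\Phi$ is the pp-type of $x - a$ in $K$, and it is finitely generated.
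\end{proof}

\begin{corollary} Assume that $\nu^\rho < \kappa$ for all $\nu < \kappa$; for instance, let $\kappa = (2^\rho)^+$. Then for every infinite $\lambda = \lambda^{<\kappa}$, there is a $<\kappa$-uniformly stationary Kaplansky class, closed under pure submodules and pure transfinite extensions, which is not $\lambda$-Kaplansky.
\end{corollary}
\begin{proof} Let $\theta$ be the least cardinal such that $\lambda^\theta > \lambda$. Then $\theta \geq \kappa$ and $\lambda^{<\theta} = \lambda$. Moreover, $\theta$ is regular, since $\lambda^\theta = (\lambda^{<\theta})^{\operatorname{cf} \theta}$. By Theorem \ref{up}, $\M[\theta]$ has the required closure properties, and it is not $\lambda$-Kaplansky.

Taking unions of elementary chains of length $\rho^+ < \kappa$, and using the assumption on $\kappa$, we obtain stationarily many $\kappa$-models $N$ closed under sequences of length $\rho$ (see \cite[\S 2.1]{C2}). If $K \in N \cap \M[\theta]$, then $N \cap K$ is good in $K$ by Lemmas \ref{closedN} and \ref{closure}. So $\M[\theta]$ is $<\kappa$-uniformly stationary Kaplansky.
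\end{proof}

\begin{remark} The assumption on $R$ is necessary here too. Over a right pure semisimple ring, $N \cap K$ is always a direct summand of $K$. So each class closed under direct summands is $\mu$-uniformly stationary Kaplansky for all $\mu \geq \rho$.
\end{remark}

\end{document}
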